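\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Strong factorization along the fibers of semistable families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A birational map $X\dashrightarrow Y$ of nonsingular complete varieties has a strong factorization if it becomes an isomorphism after sequences of blow ups of $X$ and of $Y$ with nonsingular centers. Hironaka \cite{H} and Abhyankar \cite{Ab} asked whether this is always so in characteristic zero. Oda \cite{O} asked the same question for toric maps and toric centers. If blow ups and blow downs are allowed to alternate, the answer is yes (\cite{AKMW}, \cite{W}).

The question has been answered in dimension three. Cutkosky's toroidalization theorem \cite{C2} reduces it to the toric case, which was recently proved by Tschinkel and Zhang \cite{TZ}. Their proof is a descending induction on the size of the coordinates of a fixed lattice vector. In its last step the fans are projected along that vector and compared as subdivisions of strips. Such subdivisions describe families of nodal curves over a surface. Over a base of dimension $d$, the corresponding problem is to compare two toric crepant resolutions of
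\begin{equation}\label{eqnode}
xy=z_1^{m_1}\cdots z_d^{m_d}.
\end{equation}

As far as we know, strong factorization is open in every dimension greater than three, even for toric maps. Two substitutes are known in all dimensions. Adiprasito and Pak \cite{AP} factor toric maps by weighted blow ups. The local factorization theorem says that, for a given valuation, nonsingular blow ups make the map an isomorphism near the center of the valuation. It follows from local monomialization \cite{C1} and the toric results of Christensen \cite{Ch} and Karu \cite{K}; see also \cite{CS}. The local theorem treats one point at a time, and the blow ups chosen for different points need not be compatible.

We prove a factorization theorem for families of curves which treats an entire fiber at once. It holds in every dimension and every characteristic. The terms in its statement are defined in Section 3.

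\begin{Theorem}\label{main}
Let $C\to S$ be a split toroidal family of curves over an algebraically closed field $k$. Let $X\to T$ and $Y\to U$ be semistable models of it, and let $\nu$ be a valuation of $k(S)$ with a center on $S$. Then there is a commutative diagram
$$
\begin{array}{ccccccc}
X&\leftarrow&X_1&\dashrightarrow&Y_1&\rightarrow&Y\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
T&\leftarrow&T_1&\dashrightarrow&U_1&\rightarrow&U
\end{array}
$$
with the following properties.
\begin{enumerate}
\item The four horizontal morphisms are products of blow ups of nonsingular closed strata of codimension two.
\item $X_1\to T_1$ and $Y_1\to U_1$ are semistable.
\item $T_1\dashrightarrow U_1$ is an isomorphism between neighborhoods of the centers of $\nu$, and $X_1\dashrightarrow Y_1$ is an isomorphism between neighborhoods of the entire fibers over these centers.
\end{enumerate}
\end{Theorem}

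In particular, the theorem applies to any two toric crepant resolutions of (\ref{eqnode}) which are flat over the space of the $z_i$. If $C\to S$ is proper, then $X_1$ and $Y_1$ are isomorphic over a neighborhood of the center of $\nu$. A single pair of sequences of blow ups then factors the map along all of the infinitely many extensions of $\nu$ to $k(X)$.

\begin{Corollary}\label{cover}
Suppose in addition that $C\to S$ is proper. Then there are finitely many diagrams satisfying (1) and (2) such that every valuation of $k(S)$ with a center on $S$ satisfies (3) for at least one of them.
\end{Corollary}

We do not prove that one diagram suffices. Thus Theorem \ref{main} falls short of the conjectures of Hironaka and Oda, and does not settle them in any new dimension.

The restriction to curves cannot be removed. The two unimodular triangulations of the cone over the unit square are semistable of relative dimension two over a line. Any common subdivision contains the ray through the center of the square, which gives a fiber component of multiplicity two.

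Most of the work goes into the following statement about ordered lattices. Its terms are defined in Section 2.

\begin{Theorem}\label{words}
Let $P$ and $Q$ be words with the same total in an alphabet of a totally ordered lattice. Then some refinement makes $P$ and $Q$ equal.
\end{Theorem}

The main step, Lemma \ref{even}, produces a letter whose occurrences are almost equally spaced in both words. Keeping the coordinates of an auxiliary vector bounded during subdivision is a device found in \cite{K}, \cite{CS} and \cite{TZ}. We apply it to the error term of a Diophantine approximation, and use the choice of small resolution at each node to bound this error along the whole fiber.

\section{Notation}

Toroidal embeddings are without self-intersection, and $\Delta_X$ denotes the conical complex of $X$. We use the following facts from Chapter II of \cite{KKMS} and from \cite{AK}.

Cones of $\Delta_X$ correspond to strata of $X$, and $X$ is nonsingular exactly when all of its cones are. A subdivision of $\Delta_X$ defines a proper birational morphism to $X$, called a toroidal modification. If two subdivisions share a subcomplex, then the corresponding open sets of the two modifications are identified. If $X$ is nonsingular, the star subdivision of a 2-dimensional cone at the sum of its primitive generators is the blow up of the corresponding closed stratum. All star subdivisions below are of this kind. A toroidal morphism induces a map of complexes, and it lifts to a toroidal morphism of modifications whenever each cone maps into a cone.

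We say that a cone lies \emph{over} $\tau$ if it maps onto $\tau$. The \emph{coordinates} of a nonsingular cone are the linear forms dual to its primitive generators.

Let $M$ be a lattice of finite rank with a total order compatible with addition. Write $|m|=\max(m,-m)$. An \emph{alphabet} is a basis of $M$ consisting of positive elements, called \emph{letters}. If $a>c$ are letters, the \emph{move} $(a,c)$ replaces $a$ by $a-c$, giving a new alphabet.

A \emph{word} is a finite sequence $(a_1,\ldots,a_r)$ of letters. Its \emph{vertices} are the sums $p_i=a_1+\cdots+a_i$ for $0\le i\le r$, and its \emph{total} is $p_r$. The occurrence $a_i$ \emph{starts} at $p_{i-1}$. A \emph{transform} of a word under the move $(a,c)$ replaces each occurrence of $a$ by
$$
(c,\ a-c)\qquad\text{or}\qquad(a-c,\ c).
$$
The choice is made independently at each occurrence. Old vertices remain vertices, and the total is unchanged. A \emph{refinement} of a finite collection of words is a finite sequence of moves, together with a choice of transform of each word under each move.

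\section{Families of curves and words}

Let $\tau$ be a nonsingular cone, and let $m$ be a nonzero combination of its coordinates with nonnegative integer coefficients. Give $\tau\times\mathbb R$ the product lattice. The \emph{strip} of width $m$ and the \emph{half strip} over $\tau$ are
$$
\tau[m]=\{(\xi,t)\mid 0\le t\le m(\xi)\},\qquad
\tau[\infty]=\{(\xi,t)\mid 0\le t\}.
$$
The toric variety of $\tau[m]$ is (\ref{eqnode}). So $\tau[m]$ is nonsingular exactly when $m$ is a coordinate of $\tau$.

\begin{Definition}
A toroidal family of curves is a dominant toroidal morphism $C\to S$ of relative dimension one, with $S$ nonsingular, satisfying the following condition. Each cone of $\Delta_C$ lies over a cone $\tau$ of $\Delta_S$, and is isomorphic over $\tau$, with its lattice, to $\tau$, to a strip, or to a half strip.

The family is semistable if $C$ is nonsingular. It is split if, for every $\tau$, two distinct cones over $\tau$ have no common face which is a strip or a half strip.

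A semistable model of $C\to S$ is a semistable family $X\to T$ with compatible toroidal modifications $X\to C$ and $T\to S$.
\end{Definition}

The first condition is the combinatorial form of weak semistability \cite{AK} in relative dimension one. Strips correspond to nodes of fibers, and half strips to marked points. Splitness excludes monodromy among these. Every toric family is split.

\begin{Lemma}\label{dictionary}
Let $X\to T$ be a semistable model of $C\to S$. Let $\tau\in\Delta_T$ be contained in a cone $\tau_0\in\Delta_S$ of the same dimension. Let $\sigma\in\Delta_C$ be $\tau_0[m]$ or $\tau_0[\infty]$. Then there is a word in the coordinates of $\tau$, with vertices $p_0,\ldots,p_r$, such that the maximal cones of $\Delta_X$ in the part of $\sigma$ above $\tau$ are
$$
p_{i-1}\le t\le p_i\qquad(1\le i\le r),
$$
together with $t\ge p_r$ if $\sigma$ is a half strip. If $\sigma=\tau_0[m]$, then $p_r=m$.
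\end{Lemma}

\begin{proof}
Every cone of $\Delta_X$ maps onto a cone of $\Delta_T$, so the part of $\sigma$ above $\tau$ is a union of cones of $\Delta_X$. The maximal ones have dimension $\dim\tau+1$. They are therefore strips or half strips over $\tau$, bounded by graphs of integral linear forms. Since they are nonsingular, the width of each strip is a coordinate of $\tau$.
\end{proof}

\begin{Lemma}\label{lift}
Let $X\to T$ be semistable, and let $e\in\Delta_T$ be a 2-dimensional cone. Star subdivide $\Delta_T$ at $e$. Star subdivide $\Delta_X$ at all of its 2-dimensional cones over $e$, in any order. Then the resulting family is semistable.

Let $\tau\in\Delta_T$ contain $e$, and let $a,c$ be the coordinates of $\tau$ which do not vanish on $e$. Over the half $\{a\ge c\}$ of $\tau$, strips of width other than $a$ are not divided. A strip of width $a$ contains two 2-dimensional cones over $e$, a lower one and an upper one. It is divided into strips of widths $(c,a-c)$, listed from below, if the upper cone is subdivided first. Otherwise the widths are $(a-c,c)$.
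\end{Lemma}

\begin{proof}
We examine each cone $\sigma\in\Delta_X$ separately. Let $\tau$ be its image. If $e$ is not a face of $\tau$, then neither cone changes.

Suppose that $e$ is a face of $\tau$, and that $\sigma$ is not a strip of width $a$ or $c$. Then $a$ and $c$ are coordinates of $\sigma$, and $\sigma$ has exactly one 2-dimensional face over $e$. Subdividing this face cuts $\sigma$ along $a=c$. The two pieces are the restrictions of $\sigma$ to the two halves of $\tau$.

Now let $\sigma$ be the strip $p\le t\le p+a$. Put $x=t-p$ and $y=p+a-t$. The coordinates of $\sigma$ are $x,y,c$ and others which will not change. The upper cone is spanned by the rays dual to $x,c$, and the lower cone by the rays dual to $y,c$.

Subdividing the upper cone first gives cones with coordinates $(x-c,y,c)$ and $(x,y,c-x)$. Only the second contains the lower cone. Since $x+y=a$, subdividing the lower cone leaves three cones, with coordinates
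$$
(x-c,\ y,\ c),\qquad (x,\ c-x,\ a-c),\qquad (x,\ y,\ c-a).
$$
The first two are the strips $p+c\le t\le p+a$ and $p\le t\le p+c$ over $\{a\ge c\}$. The third is the strip $p\le t\le p+a$ over $\{a\le c\}$.

The opposite order interchanges $x$ and $y$. Strips of width $c$ are treated by interchanging $a$ and $c$.
\end{proof}

\begin{Lemma}\label{append}
In Lemma \ref{dictionary}, suppose that $C\to S$ is split and that $\sigma$ is a half strip. Then any coordinate $z$ of $\tau$ can be appended to the word of $\sigma$ by one star subdivision of $\Delta_X$. The family stays semistable, and the other words over $\tau$ are unchanged.
\end{Lemma}

\begin{proof}
In the cone $t\ge p_r$, subdivide the face spanned by the rays dual to $t-p_r$ and $z$. The first of these rays maps to $0$, so every cone containing this face is a half strip. Each such cone is divided into a strip of width $z$ and a half strip. The ray mapping to $0$ is a half strip of $\Delta_C$ over the zero cone. By splitness, $\sigma$ is the only cone of $\Delta_C$ over $\tau_0$ which contains it.
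\end{proof}

\section{Equalization of words}

In this section we prove Theorem \ref{words}. Call an element of $M$ \emph{coherent} if its coefficients in the current alphabet are all $\ge0$ or all $\le0$. A coherent positive element is a sum of letters. The first lemma is a standard form of Perron's algorithm.

\begin{Lemma}\label{perron}
Finitely many elements of $M$ can be made coherent by a sequence of moves.
\end{Lemma}

\begin{proof}
The move $(a,c)$ adds the coefficient of $a$ to that of $c$, and leaves the other coefficients unchanged. So it preserves coherence, and we may treat one element at a time.

Suppose that the largest coefficient is $\alpha>0$ and the smallest is $\beta<0$. Make the move on two letters having these coefficients. One of the two coefficients is replaced by $\alpha+\beta$, which lies strictly between $\beta$ and $\alpha$. Hence the pair consisting of $\alpha-\beta$ and the number of extreme coefficients decreases lexicographically.
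\end{proof}

The next lemma is the case of two letters. It corresponds to three-dimensional fans, where strong factorization is known by \cite{TZ}.

\begin{Lemma}\label{two}
Theorem \ref{words} holds if $M$ has rank two.
\end{Lemma}

\begin{proof}
Let $a>c$ be the letters. Let $n_j(P)$ be the number of occurrences of $c$ before the $j$-th occurrence of $a$ in $P$. View $P$ and $Q$ as lattice paths in $\mathbb Z^2$. The sum
$$
\sum_j|n_j(P)-n_j(Q)|
$$
is the number of unit squares between the paths. In particular, it is unchanged if the roles of the two letters are interchanged.

After the move $(a,c)$, the number of occurrences of $c$ before the $j$-th occurrence of $a-c$ is $n_j+(j-1)+\epsilon_j$. We may choose $\epsilon_j\in\{0,1\}$ freely in each word. So every nonzero term of the sum can be lowered by one, while the zero terms stay zero. After finitely many moves the sum vanishes, and then $P=Q$.
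\end{proof}

If Theorem \ref{words} holds in a given rank, then it holds in that rank for finitely many pairs at once. Indeed, we can treat the pairs in succession, making identical choices in any two words which have already been made equal.

\begin{Lemma}\label{overlap}
Let $M$ have rank $d$, and assume Theorem \ref{words} in rank $d-1$. Let $P,Q$ have the same total, and let $b$ be a letter. Suppose that the $j$-th occurrences of $b$ in $P$ and $Q$ start at $p_j$ and $q_j$, and that
$$
|p_j-q_j|<b\qquad\text{for all }j.
$$
Then some refinement makes $P$ and $Q$ equal.
\end{Lemma}

\begin{proof}
Let $M'$ be the span of the letters other than $b$. If $b$ does not occur, we apply the assumption to $M'$. Otherwise put $\delta_j=p_j-q_j$. Both $p_j$ and $q_j$ have $b$-coefficient $j-1$, so $\delta_j\in M'$. Let $u=\max_j|\delta_j|$.

Moves in $M'$ do not change $b$, $p_j$ or $q_j$. By Lemma \ref{perron}, we may assume that all $|\delta_j|$ and all $u-|\delta_j|$ are sums of letters of $M'$, possibly empty. Write $u=c_1+\cdots+c_l$ as a sum of letters. Each $|\delta_j|$ is then a subsum of this sum.

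Since $u<b$, we can subtract $c_1,\ldots,c_l$ from $b$ by successive moves. At each occurrence of $b$, each $c_i$ may be placed on the left or on the right. Suppose that $\delta_j\ge0$. At the $j$-th occurrence in $P$, place all of the $c_i$ on the right. At the $j$-th occurrence in $Q$, place the subsum $\delta_j$ on the left and the rest on the right. If $\delta_j<0$, do the same with $P$ and $Q$ interchanged.

The $j$-th occurrence of $b'=b-u$ now starts at $\max(p_j,q_j)$ in both words. Therefore
$$
P=P_0\,b'\,P_1\,b'\cdots b'\,P_n,\qquad
Q=Q_0\,b'\,Q_1\,b'\cdots b'\,Q_n,
$$
where $P_i$ and $Q_i$ are words in $M'$ with the same total. By assumption, all of these pairs can be made equal at once.
\end{proof}

We now show how to reach the hypothesis of Lemma \ref{overlap}. Let $L$ be a nonzero lattice ordered by an injective homomorphism $\lambda:L\to\mathbb R$. For any finite set $F\subset L$ there are a surjective homomorphism $v:L\to\mathbb Z$ and a real number $s>0$ such that
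\begin{equation}\label{approx}
|v(p)-s\lambda(p)|\le\tfrac14\qquad\text{for all }p\in F.
\end{equation}
To see this, fix a basis of $L$. By Dirichlet's approximation theorem, there are arbitrarily large $s$ for which the values of $s\lambda$ on this basis are as close to integers as we wish. These integers define a nonzero $v$ satisfying (\ref{approx}). Dividing $v$ and $s$ by the index of $v(L)$ in $\mathbb Z$ makes $v$ surjective and preserves (\ref{approx}).

\begin{Lemma}\label{even}
Suppose that $L$ has rank at least three. Let an alphabet of $L$ and finitely many words be given. Suppose that $v$ is surjective, $s>0$, and (\ref{approx}) holds for all letters and all vertices. Then there is a refinement after which (\ref{approx}) still holds for all letters and vertices, $v(b)=1$ for one letter $b$, and $v$ vanishes on all other letters.
\end{Lemma}

\begin{proof}
Put $f=v-s\lambda$. Call a move $(a,c)$ \emph{good} if $f(a)f(c)\ge0$.

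We first show that the transforms under a good move can be chosen to preserve (\ref{approx}). By symmetry, suppose that $f(a),f(c)\in[0,\frac14]$. Then $|f(a-c)|\le\frac14$. Consider an occurrence of $a$ starting at $p$. The new vertex is either $p+c$ or $p+a-c$, as we choose. If $f(p)\le0$, then $|f(p+c)|\le\frac14$, and we choose $p+c$. If $f(p)>0$, then $0<f(p+a)\le\frac14$, because $p+a$ is a vertex. Hence $|f(p+a-c)|\le\frac14$, and we choose $p+a-c$.

We make only good moves, with these choices. Every letter $z$ then satisfies $v(z)=s\lambda(z)+f(z)>-1$, so $v(z)\ge0$. Let $N$ be the sum of $v(z)$ over all letters. We claim that $N$ can be lowered as long as $v$ is positive on at least two letters.

Suppose that $v$ is positive on at least three letters. Among them are two letters $a>c$ with $f(a)f(c)\ge0$. The move $(a,c)$ is good, and it lowers $N$ by $v(c)$.

Suppose that $v$ is positive on exactly two letters. If the product of their $f$-values is nonnegative, we proceed as before. Otherwise call them $a$ and $c$, with $f(c)<0<f(a)$. Since the rank is at least three, there is a third letter $z$. It has $v(z)=0$, so $f(z)=-s\lambda(z)<0$. Moreover
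$$
s\lambda(c)\ge\tfrac34>\tfrac14\ge s\lambda(z),
$$
so $c>z$. Thus $(c,z)$ is a good move. It changes no value of $v$, and it raises $f(c)$ by the fixed positive number $-f(z)$. We repeat it until $f(c)\ge0$. The move on the two letters $a$ and $c$ is now good, and it lowers $N$.

This proves the claim. Eventually $v$ is nonzero on only one letter $b$. Since $v$ is surjective, $v(b)=1$.
\end{proof}

To apply this to an arbitrary totally ordered lattice $M\ne0$, let $M_0$ be its largest proper convex subgroup. The quotient $L=M/M_0$ is archimedean, so it is ordered by an injective homomorphism $\lambda:L\to\mathbb R$. We also regard $\lambda$ as a function on $M$. Then $\lambda(m)>0$ implies $m>0$.

Call a letter \emph{null} if it lies in $M_0$. Call an alphabet \emph{prepared} if its null letters span $M_0$. A coherent element of $M_0$ involves only null letters. So any alphabet can be prepared, by applying Lemma \ref{perron} to a basis of $M_0$. The letters of a prepared alphabet which are not null map to an alphabet of $L$. Every move of this alphabet of $L$ lifts to a move in $M$.

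\begin{proof}[Proof of Theorem \ref{words}]
We use induction on the rank of $M$. Rank one is trivial. We may assume that the alphabet is prepared.

Deleting the null letters from $P$ and $Q$ gives words $\overline P,\overline Q$ in $L$ with the same total. Every refinement of these words lifts to a refinement of $P$ and $Q$. Deletion does not change the value of $\lambda$ at the start of any remaining occurrence.

If $L$ has rank one, then $\overline P=\overline Q$. If it has rank two, we can arrange this by Lemma \ref{two}. In either case let $b$ be any letter which is not null. In the notation of Lemma \ref{overlap}, we have $\lambda(p_j-q_j)=0<\lambda(b)$ for all $j$.

If $L$ has rank at least three, choose $v$ and $s$ satisfying (\ref{approx}) for the letters of $L$ and the vertices of $\overline P$ and $\overline Q$. Apply Lemma \ref{even}, and let $b$ be the resulting letter. Then $v(p_j)=v(q_j)=j-1$, so
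$$
s\,|\lambda(p_j-q_j)|\le\tfrac12<\tfrac34\le s\lambda(b).
$$

In all cases $|p_j-q_j|<b$ for every $j$, and Lemma \ref{overlap} finishes the proof.
\end{proof}

To compare the two bases in Theorem \ref{main} we need the toric local factorization theorem of \cite{Ch} and \cite{K}, for an arbitrary total order. Lemma \ref{even} gives a short proof. As in \cite{K}, the induction passes through a common ray.

\begin{Lemma}\label{bases}
Any two alphabets of $M$ can be made equal by applying moves to each.
\end{Lemma}

\begin{proof}
Rank one is trivial. In rank two, Lemma \ref{perron} allows us to assume that the letters of the second alphabet are sums of letters of the first. Their coefficients are the rows of a nonnegative integer matrix of determinant $\pm1$. Unless this is a permutation matrix, one row is entrywise at least the other. Subtracting the smaller row from the larger is a move of the second alphabet, and it lowers the sum of the entries. This proves the case of rank two.

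In general we use induction on the rank. Prepare both alphabets. We claim that, after further moves, some homomorphism $v:L\to\mathbb Z$ takes the values $1,0,\ldots,0$ on each of them. If $L$ has rank at most two, we make the two induced alphabets of $L$ equal. Otherwise we choose $v$ and $s$ satisfying (\ref{approx}) for the letters of both, and apply Lemma \ref{even} to each.

Regard $v$ as a function on $M$. The letters with $v=0$ form two alphabets of $\ker v$, and by induction we make them equal. Let $b\ge b'$ be the two remaining letters. Then $b-b'\in\ker v$. By Lemma \ref{perron}, applied with the same moves in both alphabets, we may assume that $b-b'$ is a sum of letters of $\ker v$. Subtracting these from $b$ one at a time makes the alphabets equal.
\end{proof}

\section{Factorization}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau_0\in\Delta_S$ be the cone of the stratum containing the center of $\nu$. If $\tau_0=0$, no blow ups are needed. Otherwise let $z_1,\ldots,z_d$ be local equations of the boundary components through the center. Identify the lattice $M$ of integral linear forms on $\tau_0$ with the group of Laurent monomials in the $z_i$. Order $M$ by the value of $\nu$, breaking ties by a fixed total group order. The coordinates of $\tau_0$ form an alphabet.

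We keep the names $X,Y,T,U$ as these varieties are blown up.

\medskip
\noindent{\bf Step 1. Matching the bases.}
Each nonsingular subdivision of $\tau_0$ has a $d$-dimensional cone whose coordinates form an alphabet. Indeed, by Lemma \ref{perron}, some sequence of moves from the coordinates of $\tau_0$ makes the coordinates of all $d$-dimensional cones of the subdivision coherent. Take a point $\xi$ at which all of the new letters are positive. It lies in $\tau_0$, hence in a $d$-dimensional cone of the subdivision. The coordinates of that cone are coherent and nonnegative at $\xi$, so they are positive in $M$.

Choose such cones in $\Delta_T$ and $\Delta_U$. A move $(a,c)$ is realized by star subdividing the face spanned by the rays dual to $a,c$, and passing to the half $\{a\ge c\}$. Perform the moves given by Lemma \ref{bases}, and lift them to $X$ and $Y$ by Lemma \ref{lift}, using any order. Now $\Delta_T$ and $\Delta_U$ have a common $d$-dimensional cone $\tau\subset\tau_0$ whose coordinates form an alphabet. From here on we make the same moves in $T$ and $U$, and $\tau$ denotes the cone of the current alphabet.

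\medskip
\noindent{\bf Step 2. Reduction to words.}
Let $\sigma_1,\ldots,\sigma_n$ be the strips and half strips of $\Delta_C$ over $\tau_0$. By Lemma \ref{dictionary}, the subdivisions of $\sigma_i$ above $\tau$ in $\Delta_X$ and $\Delta_Y$ are given by words $P_i$ and $Q_i$. If $\sigma_i$ is a strip, these have the same total. If it is a half strip, we use Lemma \ref{append} to replace them by $P_iQ_i$ and $Q_iP_i$. So we may assume that $P_i$ and $Q_i$ have the same total $m_i$ for every $i$.

\medskip
\noindent{\bf Step 3. Realizing a refinement by blow ups.}
Fix $i$ with $P_i\ne Q_i$. We will make these words equal, while keeping equal every pair which is already equal. Apply Theorem \ref{words} in the sublattice spanned by the letters which occur in $P_i$. These are also the letters which occur in $Q_i$. Throughout the resulting refinement, every letter of this sublattice continues to occur in both words. It therefore suffices to realize one move $(a,c)$ in which $c$ occurs in both words, with prescribed transforms of $P_i$ and $Q_i$.

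Let $e$ be the face of $\tau$ spanned by the rays dual to $a,c$. List the 2-dimensional cones of $\Delta_X$ over $e$ in $\sigma_i$, from below, as $e_0,\ldots,e_l$. Then $e_{j-1}$ and $e_j$ are the lower and upper cones of the $j$-th occurrence in $P_i$ of a letter from $\{a,c\}$. The cones $e_0$ and $e_l$ lie in $t=0$ and $t=m_i$, and they also belong to $\Delta_Y$. Call $e_1,\ldots,e_{l-1}$ the \emph{inner} cones of $\Delta_X$, and define the inner cones of $\Delta_Y$ in the same way.

On the relative interior of an inner cone we have $0<t<m_i$. So the smallest face of $\sigma_i$ containing it is a strip or a half strip. By splitness, no inner cone lies in $\sigma_h$ for any $h\ne i$.

We assign real numbers to the 2-dimensional cones over $e$, and subdivide them in increasing order. First give distinct numbers to the cones of $\Delta_X$ and $\Delta_Y$ which are not inner. A cone belonging to both complexes receives the same number in both.

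By Lemma \ref{lift}, the prescribed transform of $P_i$ imposes one inequality between the numbers of $e_{j-1}$ and $e_j$ at each occurrence of $a$. It imposes none at an occurrence of $c$. Choose an occurrence of $c$, say between $e_{j_0-1}$ and $e_{j_0}$. Starting from $e_0$, number $e_1,\ldots,e_{j_0-1}$ in succession. Starting from $e_l$, number $e_{l-1},\ldots,e_{j_0}$ in succession. Each new number is subject to at most one inequality, so all of the inequalities can be satisfied with distinct numbers. Number the inner cones of $\Delta_Y$ independently, according to the prescribed transform of $Q_i$.

By Lemma \ref{lift}, the resulting families are semistable, and $P_i$ and $Q_i$ undergo the prescribed transforms. Every other word undergoes some transform, so its total is preserved. Suppose that $P_h=Q_h$. Then the 2-dimensional cones over $e$ in $\sigma_h$ belong to both complexes and are not inner. They are subdivided in the same order on both sides, so $P_h$ and $Q_h$ stay equal.

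After treating each $i$ in turn, we have $P_i=Q_i$ for all $i$. Let $X_1\to T_1$ and $Y_1\to U_1$ be the resulting families. They satisfy (1) and (2).

\medskip
\noindent{\bf Step 4. Comparison of the fibers.}
The valuation $\nu$ is nonnegative on the coordinates of $\tau$. Hence its center on $T_1$ lies in the stratum of a face $\rho$ of $\tau$. Since $\tau$ is common to $\Delta_{T_1}$ and $\Delta_{U_1}$, the map $T_1\dashrightarrow U_1$ is an isomorphism near this center.

The center maps into the stratum of $\tau_0$, so $\rho$ meets the relative interior of $\tau_0$. Every point of either fiber lies in a stratum whose cone is over $\rho$. Such a cone is contained in a cone $\sigma$ of $\Delta_C$ over $\tau_0$. If $\sigma$ is isomorphic to $\tau_0$, then its part above $\tau$ is a single cone of both $\Delta_{X_1}$ and $\Delta_{Y_1}$. If $\sigma=\sigma_i$, then the two subdivisions of its part above $\tau$ agree, because $P_i=Q_i$.

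Thus $\Delta_{X_1}$ and $\Delta_{Y_1}$ have the same cones over $\rho$. These cones and their faces form a common subcomplex. The corresponding open sets of $X_1$ and $Y_1$ are identified, and they contain the two fibers. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
The families $X_1\to T_1$ and $Y_1\to U_1$ constructed for $\nu$ are proper. So they are isomorphic over an open neighborhood of the center of $\nu$. The valuations centered in that neighborhood form an open subset of the Zariski--Riemann space of $S$. This space is quasi-compact (Chapter VI, Section 17 of \cite{ZS}), so finitely many of these open subsets cover it.
\end{proof}

\end{document}
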